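\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Isoperimetric problems with nonconcave weights]{Euclidean balls remain isoperimetric beyond the concavity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabr\'e, Ros-Oton, and Serra proved that balls centered at the vertex of a convex cone are isoperimetric for every weight $w$, homogeneous of degree $\alpha$, such that $w^{1/\alpha}$ is concave.
We reach the same conclusion under a strictly weaker condition, and also after multiplying $w$ by any nondecreasing log-convex radial function.
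For concave weights multiplied by a power of $|x|$, we find the optimal range of exponents in terms of the opening of the cone, when this opening is small.
We also find the optimal range when perimeter and volume carry different powers.

\vskip 0.5\baselineskip
\noindent{\sc R\'esum\'e.}
Nous montrons que les boules centr\'ees au sommet d'un c\^one convexe sont isop\'erim\'etriques pour une classe de poids homog\`enes plus large que celle de Cabr\'e, Ros-Oton et Serra, m\^eme en pr\'esence d'un facteur radial croissant et log-convexe.
Pour les poids concaves multipli\'es par une puissance de $|x|$, nous d\'eterminons les exposants optimaux dans les c\^ones de petite ouverture, ainsi que pour le probl\`eme \`a deux poids.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to enlarge the class of weights for which Euclidean balls are known to solve the isoperimetric problem in a convex cone.

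Let $\Sigma$ be an open convex cone in $\R^n$, $n\ge2$, and let $M=\Sigma\cap S^{n-1}$.
The \emph{opening} of $\Sigma$ is the geodesic diameter of $M$.
A weight is a positive continuous function $w$ in $\Sigma\setminus\{0\}$.
For sets $E\subset\Sigma$, always of locally finite perimeter in $\Sigma\setminus\{0\}$, we write
\[P_w(E)=\int_{\Sigma\cap\partial^*E}w\,d\mathcal H^{n-1}\qquad\text{and}\qquad V_w(E)=\int_Ew\,dx.\]
We call $w$ a \emph{concave weight of degree $\alpha$} if it is homogeneous of degree $\alpha>0$ and $w^{1/\alpha}$ is concave, or if $\alpha=0$ and $w$ is constant.
For such weights, Cabr\'e, Ros-Oton, and Serra \cite{CRS1} proved that
\begin{equation}\label{iso}
\frac{P_w(E)}{V_w(E)^{\frac{D-1}D}}\ge\frac{P_w(\Sigma\cap B_1)}{V_w(\Sigma\cap B_1)^{\frac{D-1}D}},\qquad D=n+\alpha,
\end{equation}
whenever $0<V_w(E)<\infty$.
The anisotropic version \cite{CRS2} and the quantitative version \cite{CGPRS} of \eqref{iso} require the same concavity.

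We replace it by the following condition on a weight $w$ homogeneous of degree $\alpha>0$.
There is $a\in(0,\alpha]$ such that $v=w^{1/a}$ satisfies
\begin{equation}\label{cond}
v''+\sigma v\le0,\qquad\text{where}\quad a\sigma=\alpha-\frac{\alpha-a}{n-1+a},
\end{equation}
in the sense of distributions, along every unit speed geodesic in $M$.
Note that $\sigma\ge1$.
The choice $a=\alpha$ gives $\sigma=1$, and then \eqref{cond} is exactly the concavity of $w^{1/\alpha}$.

\begin{thm}\label{main}
Let $\Sigma$ be an open convex cone in $\R^n$ and let $w$ be a weight, homogeneous of degree $\alpha\ge0$.
Assume one of the following:
\begin{itemize}
\item[(a)] $\alpha>0$ and \eqref{cond} holds for some $a\in(0,\alpha]$;
\item[(b)] $w\equiv1$;
\item[(c)] $n=2$, $w=|x|^\alpha$, and $\Sigma$ is a sector of angle at most $\pi/\sqrt{1+\alpha}$.
\end{itemize}
Let $f:[0,\infty)\to(0,\infty)$ be nondecreasing and log-convex, and write $wf$ for $w(x)f(|x|)$.
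Then
\[P_{wf}(E)\ge P_{wf}(\Sigma\cap B_R)\qquad\text{whenever}\qquad V_{wf}(E)=V_{wf}(\Sigma\cap B_R).\]
Equality forces $E=\Sigma\cap B_R$, up to a null set, in case {\rm(a)} if $a<\alpha$ or $f(R)>f(0)$, and in case {\rm(b)} if $n\ge3$ and $f(R)>f(0)$.
\end{thm}

Even for $f\equiv1$, this gives new weights in every dimension.
For example, let $0<a<\alpha$, let $\vartheta$ be the angle between $x$ and a fixed direction, and take
\begin{equation}\label{example}
w(x)=|x|^\alpha\cos^a(\sqrt\sigma\,\vartheta)\qquad\text{in the cone}\qquad\{\sqrt\sigma\,\vartheta<\pi/2\}.
\end{equation}
Then \eqref{cond} holds, because $\tan(\sqrt\sigma\,\vartheta)\ge\sqrt\sigma\tan\vartheta$.
But $w^{1/\alpha}$ is not concave near the axis, because $a\sigma<\alpha$.

Testing \eqref{iso} with the sets $\{r\theta:r<e^{t\phi(\theta)}\}$ and letting $t\to0$ gives the well-known stability condition
\begin{equation}\label{stab}
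\int_M|\nabla\phi|^2w\ge(D-1)\int_M\phi^2w\qquad\text{whenever}\quad\int_M\phi\,w=0.
\end{equation}
It shows that for $n=2$ and $a<\alpha$ the constant $\sigma=(1+\alpha)/(1+a)$ in \eqref{cond} cannot be lowered.
Indeed, with a smaller $\sigma$ in \eqref{example}, the function $\phi=\sin(\sqrt\sigma\,\vartheta)$ of the signed angle violates \eqref{stab}.
The log-convexity of $f$ is needed already for $w\equiv1$ in $\R^n$; see \cite{RCBM}.

The same proof applies when perimeter and volume carry different weights.

\begin{thm}\label{two}
Let $w$ be a concave weight of degree $a\ge0$ in an open convex cone $\Sigma\subset\R^n$.
Let $N=n-1+a$, $k>-N$, and $l>-N-1$.
If
\begin{equation}\label{range}
l+1-k\le\min\Big\{\frac{k+N}N,\ \frac N{k+N}\Big\},
\end{equation}
then $\Sigma\cap B_R$ minimizes $P_{|x|^kw}$ among all sets with the same volume $V_{|x|^lw}$.
If $\Sigma$ and $w$ are invariant under the translations along some line, then \eqref{range} is also necessary.
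\end{thm}

Several cases of these theorems were known.
Theorem \ref{main} with $w\equiv1$, $\Sigma=\R^n$, and smooth density is the log-convex density theorem of Chambers \cite{Ch}; for recent Alexandrov-type theorems with radial densities see \cite{BX,JS}.
The weights $x_n^\alpha e^{c|x|^2}$ in a half-space were treated in \cite{BCM}.
Case (c) with $f\equiv1$ was conjectured in \cite{DHHT} and follows from the work of McGillivray \cite{McG}.
For $w\equiv1$ in $\R^n$, the range \eqref{range} was conjectured and partly proved in \cite{ABCMP1}.
It was completed in \cite{McG} for $n=2$, and recently by Fan, Li, and Zhang \cite{FLZ} for $n\ge3$.
For $w=x_n^a$ in a half-space, Theorem \ref{two} gives the exact range in the problem studied in \cite{ABCMP2}.

For $k=l>0$ condition \eqref{range} fails.
Thus, without information on the cone, a concave weight cannot be multiplied by any positive power of $|x|$.
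Our third result says which powers are allowed in terms of the opening.
For $0<d<\pi$, let $\lambda_N(d)$ be the first positive eigenvalue of
\begin{equation}\label{model}
\phi''-(N-1)\tan\vartheta\,\phi'+\lambda\phi=0\quad\text{in }(-d/2,d/2),\qquad\phi'(\pm d/2)=0.
\end{equation}
As $d\to0$, one has $\lambda_N(d)=\pi^2/d^2+(N-1)/2+O(d^2)$.

\begin{thm}\label{narrow}
Let $n\ge2$, $a\ge0$, and $N=n-1+a$.
There is $d_0>0$, depending only on $N$, such that for $0<d\le d_0$ and $\alpha\ge a$ the following are equivalent:
\begin{itemize}
\item[(i)] Inequality \eqref{iso} holds for $w=|x|^{\alpha-a}w_0$, for every open convex cone $\Sigma\subset\R^n$ of opening at most $d$ and every concave weight $w_0$ of degree $a$ in $\Sigma$.
\item[(ii)] $n-1+\alpha\le\lambda_N(d)$.
\end{itemize}
\end{thm}

In particular, the radial weight $|x|^\alpha$, $\alpha\ge0$, satisfies \eqref{iso} in all convex cones of opening at most $d\le d_0$ if and only if
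\[\alpha\le\lambda_{n-1}(d)-(n-1)=\frac{\pi^2}{d^2}-\frac n2+O(d^2).\]
This is the counterpart in $\R^n$ of the planar threshold of \cite{DHHT}.

The number $\lambda_N(d)$ is the sharp lower bound for the spectral gap of $(M,w_0)$; see \cite{Kr,BQ}.
Hence (ii) implies \eqref{stab} for every $d<\pi$, and one could expect Theorem \ref{narrow} to hold for all openings.
This is false.

\begin{prop}\label{counter}
There exist an open convex cone in $\R^3$ of opening $d<\pi$, and $\alpha>0$ with $2+\alpha<\lambda_2(d)$, such that \eqref{iso} fails for $w=|x|^\alpha$.
\end{prop}

Thus strictly stable centered balls need not be minimizers, even for $|x|^\alpha$ in a convex cone.
We do not determine the optimal range for large openings, nor the best constant in \eqref{cond} for $n\ge3$.

\section{Proof of Theorems \ref{main} and \ref{two}}

We first reduce the problem to an inequality in one variable.
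This is symmetrization in warped products, as in \cite{MHH}, combined with the L\'evy--Gromov inequality on $M$.

We write $m=D-1=n-1+\alpha$, and we multiply $w$ by a constant so that $\mu=w\,\mathcal H^{n-1}|_M$ is a probability measure.
(The weights we consider are bounded on $M$, by concavity.)
Then \eqref{iso} reads
\[P_w(E)\ge\big((m+1)V_w(E)\big)^{\frac m{m+1}}.\]
We denote by $\Per_\mu$ the weighted perimeter relative to $M$.

For real $N>1$, let $h_N$ be the probability density on $(0,\pi)$ proportional to $\sin^{N-1}$, and define $I_N$ on $[0,1]$ by $I_N(\int_0^\theta h_N)=h_N(\theta)$.
It is comparable to $\min\{y,1-y\}^{1-1/N}$.
We set $I_1=1/\pi$ in $(0,1)$ and $I_1(0)=I_1(1)=0$.

\begin{lem}\label{LG}
Assume that $a>0$ and $v=w^{1/a}$ satisfies $v''+\sigma v\le0$ along the geodesics of $M$ for some $\sigma\ge1$, or that $a=0$ and $w$ is constant on $M$.
Suppose $N=n-1+a>1$, and define $\kappa$ by $(N-1)\kappa=n-2+a\sigma$.
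Then, for all $G\subset M$,
\begin{align}
\Per_\mu(G)&\ge\sqrt\kappa\,I_N(\mu(G)),\label{prof}\\
\Per_\mu(G)&\ge\frac{c_N}{\operatorname{diam}M}\,I_N(\mu(G)),\label{prof2}
\end{align}
where $c_N>0$ depends only on $N$.
\end{lem}

\begin{proof}
Suppose first that $\partial M$ is smooth or empty and that $w$ is smooth and positive in $\overline M$.
The $N$-Ricci tensor of $(M,\mu)$ is $(n-2)g-a\nabla^2v/v\ge(N-1)\kappa g$.
That is, the condition $CD((N-1)\kappa,N)$ holds.
Then \eqref{prof} is the weighted L\'evy--Gromov inequality, and \eqref{prof2} is the isoperimetric inequality under $CD(0,N)$ and a diameter bound.
See \cite[Corollary 1.4]{Mi}, and Section 3 of that paper for intervals.

In general, exhaust $M$ by smooth convex domains $M'\Subset M$.
On each $M'$, average $v$ over rotations close to the identity, which preserves the inequality $v''+\sigma v\le0$.
Both estimates pass to the limit.
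\end{proof}

When $n=2$ and $w$ is constant on $M$, \eqref{prof} is obvious with $N=1$.
One takes $\sqrt\kappa=\pi/\beta$ for a sector of angle $\beta$, and $\kappa=1$ for $\Sigma=\R^2$.

Given $N$, $\kappa$, a positive continuous function $A$, and $\eta\in BV_{\rm loc}((0,\infty);[0,1])$, set
\[\cP_\rho(\eta)=\int_\rho^\infty A\sqrt{|\eta'|^2+\frac{\kappa}{r^2}I_N(\eta)^2}\,dr,\qquad\cV_\rho(\eta)=\int_\rho^\infty A\eta\,dr.\]
Here the singular part of $D\eta$ contributes $\int A\,d|D^s\eta|$.
We write $\cP=\cP_0$ and $\cV=\cV_0$.

\begin{lem}\label{slice}
Assume \eqref{prof}.
Let $f$ be positive and continuous in $(0,\infty)$ and let $A=r^mf$.
Given $E$ with $P_{wf}(E)<\infty$, let $E_r=\{\theta\in M:r\theta\in E\}$ and $\eta(r)=\mu(E_r)$.
Then $V_{wf}(E)=\cV(\eta)$, and the weighted perimeter of $E$ in $\{|x|>\rho\}$ is at least $\cP_\rho(\eta)$.
\end{lem}

\begin{proof}
The first claim is Fubini's theorem.
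Split the normal to $E$ into its radial and angular parts $\nu_r$ and $\nu_\theta$.
Let $\pi_1$ and $\pi_2$ be the images under $x\mapsto|x|$ of the weighted perimeter measure multiplied by $|\nu_r|$ and $|\nu_\theta|$.
Slicing by rays gives $\pi_1\ge A|D\eta|$, and the coarea formula gives $\pi_2=Ar^{-1}\Per_\mu(E_r)\,dr$.
By the triangle inequality, the image of the perimeter measure dominates the total variation of the vector measure $(\pi_1,\pi_2)$.
\end{proof}

The key inequality is the following one, proved in Section \ref{sec1d}.

\begin{prop}\label{key}
Let $N\ge1$ and $N\le m\le N\kappa$ be real numbers.
Let $A=r^mf$, with $f$ as in Theorem \ref{main}.
If $\cV(\eta)=\int_0^RA$, then $\cP(\eta)\ge A(R)$.
If $N>1$, and either $m>N$ or $f(R)>f(0)$, then equality holds only for $\eta=1_{(0,R)}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), let $N=n-1+a\le m$.
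The value of $\sigma$ in \eqref{cond} gives $n-2+a\sigma=(N-1)m/N$, so \eqref{prof} holds with $\kappa=m/N$.
In case (b) it holds with $N=m$ and $\kappa=1$, and in case (c) with $N=1$ and $\kappa=m$.
Since $P_{wf}(\Sigma\cap B_R)=A(R)$, the result follows from Lemma \ref{slice} and Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\varepsilon=l+1-k$ and $t=|x|$.
Now \eqref{prof} holds with $\kappa=1$.
The volume of $E$ is $\int t^{l+N}\eta\,dt$, and by Lemma \ref{slice} its perimeter is at least
\[\int_0^\infty t^{k+N}\sqrt{|\eta'|^2+t^{-2}I_N(\eta)^2}\,dt.\]
If $\varepsilon>0$, the substitution $r=t^\varepsilon$ turns these quantities into $\cV/\varepsilon$ and $\cP$, with $A=r^{(k+N)/\varepsilon}$ and $\kappa=\varepsilon^{-2}$.
The hypothesis $N\le(k+N)/\varepsilon\le N\varepsilon^{-2}$ of Proposition \ref{key} is \eqref{range}.

If $\varepsilon\le0$, we use that $\eta(t)\le|D\eta|((t,\infty))$ a.e., since the volume is finite.
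Thus the perimeter is at least $(k+N)\int t^{-\varepsilon}t^{l+N}\eta\,dt$.
As $t^{-\varepsilon}$ is nondecreasing, for fixed volume this is smallest when $\eta=1_{(0,R)}$, and then it equals $R^{k+N}$.

Conversely, assume that centered balls are minimizers and that $\Sigma$ and $w$ are invariant along a unit vector $e$.
Then the quotient $P/V^{(k+N)/(l+N+1)}$ is bounded below by a positive constant.
For the translates by $te$ of a fixed ball, it is of order $t^{k-l(k+N)/(l+N+1)}$ as $t\to\infty$.
This forces $\varepsilon\le(k+N)/N$.

Next let $\phi=\theta\cdot e$, which has mean zero by reflection.
Integrating $(x\cdot e)^2$ and $|x|^2$ against $we^{-|x|^2/2}$ gives $\int\phi^2d\mu=1/(N+1)$.
Since $|\nabla\phi|^2=1-\phi^2$, we get $\int|\nabla\phi|^2d\mu=N\int\phi^2d\mu$.
For the sets $\{r<e^{t\phi}\}$, the quotient divided by its value at $t=0$ is
\[1+\frac{t^2}2\int_M\big(|\nabla\phi|^2-\varepsilon(k+N)\phi^2\big)d\mu+O(t^3).\]
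Hence $\varepsilon(k+N)\le N$.
\end{proof}

\section{Proof of the one-dimensional inequality}\label{sec1d}

We now prove Proposition \ref{key}.
For integer $N$, the case $m=N$ is essentially the theorem of \cite{Ch}, and the case $f\equiv1$ is that of \cite{McG,FLZ}.
As in \cite{Ch}, we follow the generating curve of a symmetric minimizer from its farthest point.
As in \cite{FLZ}, radial graphs and overhangs are treated separately.
The new ingredient is a pair of monotone quantities, one for each situation.
Since $\cP$ increases with $\kappa$, we assume $\kappa=m/N$.

\medskip\noindent\emph{Step 1. It suffices to consider $f=e^{\tau r}$ with $\tau\ge0$.}
Let $\tau$ be the right derivative of $\log f$ at $R$.
Note that $\tau>0$ if $f(R)>f(0)$.
Let $A_0=r^mf(R)e^{\tau(r-R)}\le A$.
Define $\Phi(r)=r$ for $r\le R$, and $\int_R^{\Phi(r)}A_0=\int_R^rA$ for $r>R$.
Then $\Phi(r)\ge r$, and for $r>R$
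\[(A_0\circ\Phi)'=\Big(\frac m\Phi+\tau\Big)A\le A'.\]
Therefore $A_0(\Phi)\le A$ and $A_0(\Phi)\Phi'/\Phi\le A/r$ in $(0,\infty)$.
It follows that the value of $\cP$ at $\tilde\eta=\eta\circ\Phi^{-1}$, computed with $A_0$, is at most $\cP(\eta)$.
Moreover,
\[\int_0^\infty A_0\tilde\eta-\int_0^RA_0=\int_R^\infty A\eta-\int_0^RA_0(1-\eta)\ge0.\]
So the proposition for $A_0$, with its equality case, implies the proposition for $A$.

From now on $A=r^me^{\tau r}$.
Until Step 6 we assume that $N>1$ and
\begin{equation}\label{beta}
\beta(r):=m-N+\tau r>0\qquad\text{for }r>0.
\end{equation}

\medskip\noindent\emph{Step 2. Minimizers exist and have bounded support.}
Let $\cV(\eta)$ and $\cP(\eta)$ be finite.
Since $A$ is increasing and $\eta(r)\le|D\eta|((r,\infty))$,
\begin{equation}\label{trace}
A(r)\eta(r)\le\cP_r(\eta)\qquad\text{for a.e. }r.
\end{equation}
Suppose that $A(\rho)\ge2\cP(\eta)$.
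Then for $r>\rho$ we have $\eta\le1/2$, and hence $\eta A^{1/N}\le C_NI_N(\eta)\cP_\rho(\eta)^{1/N}$.
Since $A^{1/N}/r$ is nondecreasing and $\kappa\ge1$, we deduce that
\begin{equation}\label{tail}
\cV_\rho(\eta)\le C_N\,\rho A(\rho)^{-1/N}\,\cP_\rho(\eta)^{1+1/N}.
\end{equation}
By \eqref{beta}, $\rho A(\rho)^{-1/N}\to0$ as $\rho\to\infty$.
Thus a minimizing sequence for $\cP$ with fixed $\cV$ loses no volume at infinity.
It loses none at $0$, because $\eta\le1$.
By compactness in $BV_{\rm loc}$ and lower semicontinuity, a minimizer exists.
Let $\eta$ be any minimizer.
We must show that $\eta=1_{(0,R)}$.

Let $L=\pi/\sqrt\kappa$ and $\omega(\theta)=\sin(\sqrt\kappa\,\theta)$.
Let $h$ be the probability density on $(0,L)$ proportional to $\omega^{N-1}$.
Consider the open strip $(0,\infty)\times(0,L)$ with metric $dr^2+r^2d\theta^2$ and density $A(r)h(\theta)/r$.
The subgraph
\[E^*=\Big\{(r,\theta):\int_0^\theta h<\eta(r)\Big\}\]
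has volume $\cV(\eta)$ and perimeter $\cP(\eta)$.
The measure $h\,d\theta$ satisfies \eqref{prof}, so the proof of Lemma \ref{slice} shows that $E^*$ is isoperimetric in the strip.
The density is smooth and positive there.
By interior regularity \cite[Corollary 3.8 and \S3.10]{Mo}, the boundary of $E^*$ in the open strip consists of smooth, properly embedded curves with the same constant weighted curvature $H$.

For a.e.\ large $\rho$, removing $E^*\cap\{r>\rho\}$ lowers the perimeter by $\cP_\rho-A(\rho)\eta(\rho)$.
The lost volume can be restored at a cost of at most $C\cV_\rho$ by deforming a fixed arc of the boundary.
By minimality and \eqref{tail},
\[-\frac{d}{d\rho}\cV_\rho=A(\rho)\eta(\rho)\ge\cP_\rho-C\cV_\rho\ge\cV_\rho^{N/(N+1)}\]
for a.e.\ large $\rho$.
Hence $\cV_\rho=0$ for $\rho$ large.

\medskip\noindent\emph{Step 3. The boundary curves.}
Parametrize a component of the boundary by arclength $t\in(t_-,t_+)$ in the coordinates $(\log r,\theta)$.
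Let $(c,s)=(\cos\varphi,\sin\varphi)$ be the outer normal.
Since $E^*$ is a subgraph, $\varphi\in[0,\pi]$.
In these coordinates the densities of perimeter and volume are $Ah$ and $rAh$.
Thus, with $b=\omega'/\omega$,
\begin{equation}\label{ode}
\dot\theta=c,\qquad\dot r=-rs,\qquad\dot\varphi=Q-(N-1)bs,\qquad Q:=Hr-(m+\tau r)c.
\end{equation}
Here $b'=-b^2-\kappa$, and $r$ and $Q$ are bounded.
The system is invariant under
\begin{equation}\label{sym}
(\theta,\varphi,H)\mapsto(L-\theta,\pi-\varphi,-H).
\end{equation}

If $s=0$ at some point, then $\varphi$ has an extremum there, so $Q=0$.
By uniqueness, the component is then an arc $\{r=\text{const}\}$ with $m/r+\tau=|H|$.
There is at most one such arc.
If it is the whole boundary, then $\eta=1_{(0,R)}$.
It remains to exclude a component on which $s>0$ everywhere.

\medskip\noindent\emph{Step 4. Endpoints.}
Let $t_*\in\{t_-,t_+\}$ be an end of such a component near which $r$ is bounded away from zero.
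This is the case for $t_-$, and also for $t_+$ if $t_+<\infty$.
We claim that $t_*$ is finite and that, as $t\to t_*$,
\begin{equation}\label{end}
\theta\to0\ \text{or}\ L,\qquad s\to0,\qquad Q-Nbs\to0.
\end{equation}

If $t_*$ is finite, then $\theta\to0$ or $L$ because the curve is proper.
If it is infinite, the same follows from $\int Ah\,dt<\infty$ and $|\dot\theta|\le1$.
By \eqref{sym} we may assume $\theta\to0$, so that $b>0$ near $t_*$.
There $\dot c\ge-Cs$, and $\int s\,dt<\infty$ since $\log r$ is bounded.
Hence $c$ has a limit.
If $t_*$ were infinite, this limit would be $\pm1$ and $\theta$ would be unbounded.

So $t_*$ is finite, and $b\ge1/(2|t-t_*|)$ near $t_*$.
The equation for $\varphi$ gives $\int bs\,dt<\infty$, and therefore $s\to0$.
We may now use $\theta$ as a parameter near the end, and \eqref{ode} gives $d(hs)/d\theta=hQ$.
Thus $bs=(b/h)\int_0^\theta hQ\,d\theta$ tends to $Q(t_*)/N$.
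This proves \eqref{end}.

By \eqref{sym}, we assume from now on that $\theta\to0$ as $t\to t_-$.
Then $\varphi\to0$ and $Q(t_-)\ge0$.
In particular, $H>0$.

\medskip\noindent\emph{Step 5. Two monotone quantities.}
Let $\zeta=\dot\varphi-bs=Q-Nbs$.
Differentiating,
\[\dot\zeta=-Hrs+\tau rsc+(m+\tau r)s\dot\varphi+N(b^2+\kappa)sc-Nbc\dot\varphi.\]
We substitute $Hr=\zeta+(m+\tau r)c+Nbs$ and $N\kappa=m$, and obtain
\[\dot\zeta=\big((N-1)s-Nbc\big)\zeta+\beta s\dot\varphi.\]
Let $S(\varphi)=\int_0^\varphi\sin^{N+1}$, and define
\begin{align*}
Z&=r^{N-1}\big(s^N\zeta-\beta S(\varphi)\big),\\
W&=r^{N-1}\omega^N(\zeta+\tau rc)=r^{N-1}\omega^N(Hr-mc-Nbs).
\end{align*}
The equation for $\zeta$ gives
\begin{align}
\dot Z&=r^{N-1}\Big(Ns^{N-1}c\,\zeta^2+\big((N-1)\beta+\tau r\big)sS(\varphi)\Big),\label{Z}\\
\dot W&=r^{N-1}\omega^N\Big((m-N)s\dot\varphi+N\tau r\,c\,(bc-s)\Big).\label{W}
\end{align}
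By \eqref{end}, $Z\to0$ as $t\to t_-$.
By \eqref{Z}, $Z$ is positive and increasing as long as $c\ge0$.

Suppose first that $c>0$ on the whole curve.
If $t_+<\infty$, then \eqref{end} gives $Z\to0$ at $t_+$, a contradiction.
If $t_+=\infty$, then $\int c\,dt\le L$ and $s\ge1-c$ give $r\to0$.
Since $\zeta\ge Zr^{1-N}$, we get $\dot\varphi=(Q+(N-1)\zeta)/N\to+\infty$.
This is impossible, because $\varphi$ is bounded.

Hence $c$ has a first zero $t_1$.
From $Z(t_1)>0$ we get $\zeta(t_1)>0$, and so $W(t_1)>0$.
Observe that
\[\dot\varphi>0\qquad\text{wherever }c\le0\text{ and }W>0.\]
Indeed, if $b<0$ this follows from \eqref{ode} and $H>0$.
If $b\ge0$, it follows from $\dot\varphi=(\zeta+\tau rc)-\tau rc+bs$.
Thus, after $t_1$, the function $c$ is negative and decreasing as long as $W>0$.

Now $W$ cannot have a first zero after $t_1$.
If $b\le0$ at such a point, the second expression for $W$ would be positive.
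If $b>0$, then by \eqref{W} $W$ would be nondecreasing just before it.
Consequently $W>0$, and $c$ is negative and decreasing, in all of $(t_1,t_+)$.
It follows that $t_+<\infty$ and $\theta\to0$ at $t_+$.
Near $t_+$ we have $b>0$, so $W$ is positive and nondecreasing.
But $W\to0$, because $\omega^N$ and $\omega^Nb$ tend to zero.
This contradiction proves the proposition, with its equality case, when $N>1$ and \eqref{beta} holds.

\medskip\noindent\emph{Step 6. The remaining cases.}
By \eqref{trace}, replacing $\eta$ by $\eta1_{(0,\rho)}$ does not increase $\cP$, for a.e.\ $\rho$.
So it is enough to prove the inequality when $\eta$ has bounded support.
Replace $\tau$ by $\tau+\varepsilon$.
If $N=1$, replace also $(N,m)$ by $(1+\varepsilon)(N,m)$, and note that $I_{1+\varepsilon}\le(1+o(1))I_1$.
The case already proved applies, and we let $\varepsilon\to0$.
\qed

\section{Proof of Theorem \ref{narrow}}

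The derivative of the eigenfunction in \eqref{model} solves a Dirichlet problem.
This gives the standard formula
\begin{equation}\label{ray}
\lambda_N(\ell)=\min_{z\in H^1_0(-\ell/2,\ell/2)}\frac{\int(z'^2-b_0'z^2)h_0}{\int z^2h_0},
\end{equation}
where $h_0=\cos^{N-1}\vartheta$ and $b_0=h_0'/h_0=-(N-1)\tan\vartheta$.
In particular $\lambda_N$ is continuous and decreasing.

We first prove an inequality for radial graphs over an interval.
We then pass to graphs over $M$ by needle decomposition, and finally to arbitrary sets.
To leave room for the last step, we replace the area integrand by the smaller convex $C^1$ function
\[\psi(T)=\max_{0\le\chi\le\pi/4}\big(\cos\chi+|T|\sin\chi\big)=\begin{cases}\sqrt{1+T^2}&\text{if }|T|\le1,\\(1+|T|)/\sqrt2&\text{if }|T|\ge1.\end{cases}\]
In this section, $c$ and $C$ denote positive constants depending only on $N$.

\begin{lem}\label{needle}
Let $N>1$.
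There are $d_0$ and $m_0$, depending only on $N$, such that the following holds for $d\le d_0$ and $m_0\le m\le\lambda_N(d)$.
Let $h$ be a smooth positive probability density on a compact interval of length at most $d$, and assume that $b=h'/h$ satisfies
\begin{equation}\label{ric}
b'+\frac{b^2}{N-1}+N-1\le0.
\end{equation}
Then, for every positive Lipschitz function $r$,
\[\int r^m\psi(r'/r)\,h\ge\Big(\int r^{m+1}h\Big)^{\frac m{m+1}}.\]
\end{lem}

\begin{proof}
\emph{Step 1. The equation.}
Fix $K>1$.
By the Arzel\`a--Ascoli theorem, the ratio of the two sides has a minimizer among the functions with $|(\log r)'|\le K$.
It suffices to show that this minimizer $r$ is constant.

Let $T=-r'/r$ and $\Lambda=m\int r^m\psi(T)h\big/\int r^{m+1}h$.
Define a Lipschitz function $s$, vanishing at both endpoints, by
\[(r^mhs)'=\big(\Lambda r-m\psi(T)\big)r^mh.\]
The first variation with respect to $\log r$ gives $\int(\psi'(T)-s)(\tilde T-T)r^mh\ge0$ for every function $\tilde T$ with $|\tilde T|\le K$.
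Hence, at almost every point, $T$ attains the minimum in
\[\gamma(s):=\min_{|t|\le K}\big(\psi(t)-st\big)\le1.\]
In particular $T$ has the sign of $s$, and $(\gamma\circ s)'=-Ts'$ a.e.
If $|s|<1/\sqrt2$, then $\gamma=\sqrt{1-s^2}$ and $T=s/\gamma$.
Otherwise $|T|\ge1$.
The definition of $s$ becomes
\begin{equation}\label{EL}
s'+bs+m\gamma(s)=\Lambda r.
\end{equation}
Thus $s'$ is Lipschitz, and a.e.
\begin{equation}\label{EL2}
s''+(bs)'=T(ms'-\Lambda r).
\end{equation}
Assume that $r$ is not constant.
After a translation and possibly a reflection, $s>0$ in an interval $(0,\ell)$ with $\ell\le d$, and $s(0)=s(\ell)=0$.
We work in this interval and normalize $r(0)=1$.

\medskip\noindent\emph{Step 2. We have $s<1/2$.}
Let $q=s'-\Lambda r/m$.
Consider the points where $s\ge1/4$ and $1/2\le q\le1$.
There $T\ge1/4$, and by \eqref{EL}
\[0<(m-1)s'=m(q+\gamma)+bs\le2m+bs.\]
By \eqref{EL2} and \eqref{ric}, at almost all of these points
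\[q'\ge mTq-bs'+\frac{b^2s}{N-1}\ge\frac m8-4|b|+\frac{b^2}{8(N-1)}>0,\]
if $m$ is large.
So if $s\ge1/4$ and $q\ge1$ at some point, both inequalities persist to its right.
This contradicts $s(\ell)=0$.
Therefore
\begin{equation}\label{upper}
s'<1+\Lambda r/m\qquad\text{wherever }s\ge1/4.
\end{equation}

Suppose that $s$ reaches $1/2$ for the first time at $\theta_1$.
In $(0,\theta_1)$ we have $e^{-d}\le r\le1$ and, by \eqref{EL}, $(hs)'\le\Lambda h$.
Since $h^{1/(N-1)}$ is concave, $b(\theta)\int_0^\theta h\le(1-\frac1N)h(\theta)$.
Hence $bs\le(1-\frac1N)\Lambda\le(1-\frac1{2N})\Lambda r$ for $d$ small, and \eqref{EL} gives $s'\ge\Lambda r/(2N)-m$.
Together with \eqref{upper} and $m\ge4N$, this yields $s'\le1+8N$ at the points of $(0,\theta_1)$ where $s\ge1/4$.
That is impossible if $(1+8N)d<1/4$.

\medskip\noindent\emph{Step 3. An integral identity.}
Now $T=s/\sqrt{1-s^2}$.
Let $Y=s'/s$.
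Eliminating $\Lambda r$ from \eqref{EL} and \eqref{EL2}, we find
\begin{equation}\label{Y}
Y'+Y^2+bY+b'+m-(m-1)TY+bT=0.
\end{equation}
Evaluate $h_0$ and $b_0$ at $\vartheta=\theta-\ell/2$, and set
\[z=rs,\qquad y=\frac{z'}z=Y-T,\qquad U=b-b_0,\qquad\av F=\frac{\int_0^\ell Fz^2h_0}{\int_0^\ell z^2h_0}.\]
Let $S(s)=\int_0^st^2(1-t^2)^{-1/2}dt$.
Integration by parts gives
\begin{gather*}
\av{Y'}=-\av{Y(2y+b_0)},\qquad\av{Uy}=-\tfrac12\av{U'+Ub_0},\\
\av{TY}=\av{(2T-b_0)S/s^2}.
\end{gather*}
Averaging \eqref{Y}, and writing $\Omega(s)=s^2T+(m-1)S(s)$, we obtain
\begin{equation}\label{ident}
\begin{split}
m={}&\av{y^2-b_0'}+\tfrac12\av{Ub_0-U'}-2\av{UT}-\av{T^2}\\
&+2(m-1)\av{TS/s^2}-\av{b_0\Omega/s^2}.
\end{split}
\end{equation}
By \eqref{ray}, $\av{y^2-b_0'}=\lambda_N(\ell)+\varepsilon^2$ for some $\varepsilon\ge0$.
Moreover $\lambda_N(\ell)\ge m$, and so $m\ell^2\le C$.
Since $b_0$ satisfies \eqref{ric} with equality,
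\begin{equation}\label{U}
-U'\ge\frac{U^2+2Ub_0}{N-1}.
\end{equation}
Also $S/s^2\ge s/3\ge T/4$.
For $m$ large, \eqref{ident} therefore gives
\begin{equation}\label{basic}
\varepsilon^2+c\av{U^2}+cm\av{T^2}\le\av{b_0\Omega/s^2}-\Big(\frac12+\frac1{N-1}\Big)\av{Ub_0}.
\end{equation}

\medskip\noindent\emph{Step 4. The right-hand side of \eqref{basic} is too small.}
We have $|b_0|\le C\ell$ and $0\le\Omega/s^2\le CmT$.
By Young's inequality and $m\ell^2\le C$, \eqref{basic} first gives $\varepsilon\le C$.
To do better, we use that $b_0$ is odd in $\vartheta$ and that $z$ is nearly even.

Let $\delta^2=\ell^{-1}\int z^2h_0>0$, and write $\bar F(\theta)=F(\ell-\theta)$.
Since $\int z'^2\le C\delta^2/\ell$, we have $\sup z\le C\delta$.
The functions $z$, $s$, and $T$ are comparable.
Hence $|r-1|\le C\delta\ell$ and, by the Cauchy--Schwarz inequality, $\av{T^2}\ge c\delta^2$.

For small $\ell$, the second eigenvalue of \eqref{ray} is at least twice the first.
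So the component $\xi$ of $z$ orthogonal to the first eigenfunction satisfies $\int\xi'^2\le C\varepsilon^2\delta^2\ell$.
That eigenfunction is even, and thus
\begin{equation}\label{even}
|z-\bar z|\le C\varepsilon\delta\ell,\qquad|s-\bar s|\le C\delta\ell(\varepsilon+\delta).
\end{equation}
Let $G=r^2\Omega(s)$.
Since $0\le\Omega'(s)\le Cms^2$, we get $|G-\bar G|\le Cm\delta^3\ell(\varepsilon+\delta)$.
Therefore
\begin{equation}\label{err1}
\av{b_0\Omega/s^2}=\frac1{2\ell\delta^2}\int_0^\ell b_0(G-\bar G)h_0\le Cm\ell^2\delta(\varepsilon+\delta)\le C\delta(\varepsilon+\delta).
\end{equation}

Next, \eqref{U} implies that $U\cos^2\vartheta$ is nonincreasing.
Let $U_0$ be its value at $\vartheta=0$.
Then $(U\cos^2\vartheta-U_0)b_0\ge0$, and $|U|\ge|U_0|$ on one half of the interval.
By \eqref{even}, each half carries at least a quarter of $\int z^2h_0$ when $d$ is small.
Hence $|U_0|\le2\av{U^2}^{1/2}$ and, by \eqref{even} again,
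\begin{equation}\label{err2}
\av{Ub_0}\ge U_0\av{b_0/\cos^2\vartheta}\ge-C\ell^2\varepsilon\av{U^2}^{1/2}.
\end{equation}
Inserting \eqref{err1} and \eqref{err2} in \eqref{basic}, we arrive at
\[\varepsilon^2+c\av{U^2}+cm\delta^2\le C\delta(\varepsilon+\delta)+C\ell^2\varepsilon\av{U^2}^{1/2}.\]
Since $\delta>0$, this is false for $m$ large and $d$ small.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
If $N=1$, this is Theorem \ref{main}(c).
Let $N>1$.
We will enlarge $m_0$ below, depending only on $N$.
If $N\le m\le m_0$ and $d_0$ is small enough, then \eqref{prof2} gives \eqref{prof} with $\kappa=m_0/N$.
In this case Lemma \ref{slice} and Proposition \ref{key} yield \eqref{iso}.
So assume $m_0\le m\le\lambda_N(d)$, and let $p=1+1/m$.

\medskip\noindent\emph{Step 1. An inequality on $M$.}
For bounded nonnegative $X\in BV_{\rm loc}(M)$, we claim that
\begin{equation}\label{link}
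\mathcal F(X):=\sup_\chi\Big\{\int_MX\cos\chi\,d\mu+\frac1m\int_Mw\sin\chi\,d|DX|\Big\}\ge\|X\|_{L^p(\mu)},
\end{equation}
where $\chi:M\to[0,\pi/4]$ ranges over Borel functions.
By the approximation used in Lemma \ref{LG} and by mollification, we may assume that $w$ and $X=r^m$ are smooth and positive in $\overline M$.
Then $\mathcal F(X)=\int r^m\psi(|\nabla r|/r)\,d\mu$, and $(M,\mu)$ satisfies $CD(N-1,N)$.
Normalize $\int r^{m+1}d\mu=1$.

We apply Klartag's needle decomposition \cite[Theorem 1.5]{Kl} to the function $r^{m+1}-1$.
It writes $\mu$ as an average of probability measures, for each of which this function still has mean zero.
Each of them is either a point mass or has a smooth density satisfying \eqref{ric} on a minimizing geodesic.
(If $n=2$, $\mu$ itself is such a measure.)
By Lemma \ref{needle}, applied on compact subintervals, the integral of $r^m\psi(|\nabla r|/r)$ against each density is at least $1$.
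For point masses this is obvious.
Averaging proves \eqref{link}.

\medskip\noindent\emph{Step 2. Truncation.}
Suppose that \eqref{iso} fails.
Then there is a set $E$ with
\begin{equation}\label{bad}
(m+1)V_w(E)=1\qquad\text{and}\qquad P_w(E)<1.
\end{equation}
We show that $E$ can be chosen inside $B_{1.3}$.
Let $\Pi(\rho)<1$ be its perimeter in $\{|x|>\rho\}$, and let $u(\rho)=(m+1)V_w(E\setminus B_\rho)$.
We use Lemma \ref{slice} with $\kappa=1$, together with \eqref{trace} and \eqref{tail}, whose proofs need only $m\ge N$ and $\kappa\ge1$.
For $m$ large and a.e.\ $\rho\ge1.1$, they give
\[\rho^m\eta(\rho)\le\Pi,\qquad u\le C(m+1)\rho^{1-m/N}\Pi^{1+1/N}\le\tfrac12\Pi^{1+1/N}\le\tfrac12\Pi.\]

Suppose that $\Pi-\rho^m\eta<u$ a.e.\ in $(1.1,1.2)$.
Then in this interval $0<u<1$ and
\[-u'=(m+1)\rho^m\eta\ge\frac{m+1}2\Pi\ge\frac{m+1}2u^{N/(N+1)},\]
which is impossible for $m>20(N+1)$.
Hence, for some $\rho\in(1.1,1.2)$,
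\[P_w(E\cap B_\rho)=P_w(E)-\Pi+\rho^m\eta<1-u\le(1-u)^{1/p}.\]
Dilating $E\cap B_\rho$ by $(1-u)^{-1/(m+1)}\le2^{1/(m+1)}$ gives a set satisfying \eqref{bad}.
For $m$ large it lies in $B_{1.3}$.

\medskip\noindent\emph{Step 3. From sets to functions.}
For a.e.\ $\theta\in M$, the set $\{r^m:r\theta\in E\}$ is equivalent to a union of disjoint intervals, which can accumulate only at $0$.
Let $X(\theta)$ be their total length and $Y(\theta)$ the sum of their left endpoints.
The sum of all endpoints is $X+2Y$.
Slicing as in Lemma \ref{slice}, for every $\chi$ as above we get
\begin{align*}
P_w(E)&\ge\int_{\Sigma\cap\partial^*E}\big(|\nu_r|\cos\chi+|\nu_\theta|\sin\chi\big)w\,d\mathcal H^{n-1}\\
&\ge\int_M(X+2Y)\cos\chi\,d\mu+\frac1m\int_Mw\sin\chi\,d|DX|.
\end{align*}
Since $2\cos\chi\ge\sqrt2$, \eqref{link} and \eqref{bad} give
\begin{equation}\label{last}
\|X\|_{L^p(\mu)}+\sqrt2\int_MY\,d\mu\le P_w(E)<1.
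\end{equation}
On the other hand, the largest endpoint $t$ satisfies $X\le t\le X+Y$ and $t^{1/m}\le1.3$.
So, for $m$ large,
\[(m+1)\int_0^\infty1_E(r\theta)r^mdr\le t^p\le X^p+p\,t^{1/m}Y\le X^p+\sqrt2\,Y.\]
Integrating, we obtain $1\le\|X\|_{L^p(\mu)}^p+\sqrt2\int Y\,d\mu$.
This contradicts \eqref{last}.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
If $m>\lambda_N(d)$, choose $\ell<d$ with $m>\lambda_N(\ell)$.
Take $w_0=x_n^a$ in the convex cone
\[\Sigma=\big\{|x_1|<x_n\tan(\ell/2),\ \ |x_j|<\varepsilon x_n\text{ for }1<j<n\big\}.\]
As $\varepsilon\to0$, its opening tends to $\ell$.
The function $\vartheta=\arctan(x_1/x_n)$ satisfies $|\nabla\vartheta|\to1$ uniformly on $M$, and its distribution under $\mu$ tends to a multiple of $\cos^{N-1}\vartheta\,d\vartheta$.
So, for small $\varepsilon$, the odd eigenfunction of \eqref{model} corresponding to $\lambda_N(\ell)$ violates \eqref{stab}.
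\end{proof}

\section{Proof of Proposition \ref{counter}}

Let $\delta>0$ be small, $\alpha=26\delta^2$, and $m=2+\alpha$.
We first check that $m<\lambda:=\lambda_2(\pi-6\delta)$.
In the variable $t=\sin\vartheta$, problem \eqref{model} becomes $((1-t^2)\phi')'+\lambda\phi=0$ for $|t|<t_0=\cos3\delta$.
Take $\phi$ odd and increasing, with $\phi'(0)=1$.
Multiplying by $t$ and integrating, we find
\[(\lambda-2)\int_0^{t_0}t\phi\,dt=(1-t_0^2)\,\phi(t_0).\]
Thus $\lambda>2$, and the test function $t$ shows that $\lambda\to2$ as $\delta\to0$.
Hence $\phi\to t$ locally uniformly in $(-1,1)$.
Since $\phi$ is increasing, $\int_0^{t_0}t\phi\,dt\le(\frac13+o(1))\phi(t_0)$.
Therefore $\lambda\ge2+(27-o(1))\delta^2>m$.

Consider now the convex cone
\[\Sigma=\big\{(\varrho\sin\theta,\,y,\,\varrho\cos\theta):\varrho>0,\ \delta<\theta<\pi-5\delta,\ 0<y<\varepsilon\varrho\sin\theta\big\}.\]
As $\varepsilon\to0$, its opening $d$ tends to $\pi-6\delta$, so that $m<\lambda_2(d)$ for small $\varepsilon$.
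The distribution of $\theta$ under $\mu$ tends to $J^{-1}\sin\theta\,d\theta$, where $J=\cos\delta+\cos5\delta$.
Let $E=\Sigma\cap\{|x|^2<x_3\}$, which is bounded by a sphere through the origin.
As $\varepsilon\to0$,
\[P_w(E)\to\frac{\cos^m\delta}{mJ},\qquad(m+1)V_w(E)\to\frac{\cos^{m+2}\delta}{(m+2)J}.\]
Consequently,
\[\frac{P_w(E)^{m+1}}{((m+1)V_w(E))^m}\to\frac{(m+2)^m}{m^{m+1}J\cos^m\delta}=1+\Big(\frac{15}2-26(1-\log2)\Big)\delta^2+O(\delta^4).\]
Since $26(1-\log2)>7.9$, this limit is less than $1$ for small $\delta$.
Thus \eqref{iso} fails for small $\varepsilon$.
\qed

\end{document}
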